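\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\ctbl}[1]{[#1]^{\leq\omega}}
\renewcommand{\k}{\kappa}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pwmf}{\mathcal P(\omega)/\mathrm{Fin}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cont}{\mathfrak c}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
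\newcommand{\chang}{\twoheadrightarrow}

\begin{document}

\title[Extending automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ to Cohen models]{Extending automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ \\ to Cohen models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E55, 06E05, 54D40}
\keywords{automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$, Cohen forcing, weak Freese-Nation property, reduced powers, Chang's conjecture}

\begin{abstract}
Add $\kappa \geq \aleph_2$ Cohen reals to a model of $\mathsf{CH}$. We prove that $\mathcal P(\omega)/\mathrm{Fin}$ has the weak Freese-Nation property in the extension if and only if every automorphism from a submodel generated by at most $\aleph_1$ of these reals extends to the whole model, and that each one then has $2^{\mathfrak c}$ extensions. This sharpens a theorem of Brian and Dow, and it includes singular $\kappa$. In answer to a question of theirs, we show that the conclusion can fail. Relative to a supercompact cardinal, it is consistent with $\mathsf{GCH}$ that some automorphism has no extension once $\aleph_\omega$ or more Cohen reals are added, and that the $\aleph_\omega$-Cohen model has only $\mathfrak c$ automorphisms.
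\end{abstract}

\maketitle

\section{Introduction}

Suppose that $V \models \ch$, that $\k \geq \aleph_2$, and that $G$ is $\Fn(\k,2)$-generic over $V$. Does every automorphism of $\pwmf$ in $V$ extend to an automorphism of $\pwmf$ in the $\k$-Cohen model $V[G]$, and if so, in how many ways? The main theorem of Brian and Dow \cite{BD} states that there are $2^\k$ extensions when $\k$ is regular and $V$ has a sage Davies tree of length $\k$, as it does for $\k<\aleph_\w$. For singular $\k$ it states that a sage Davies tree of length $\k^\w$ yields a nontrivial automorphism in $V[G]$. They ask whether the trees can be dispensed with.

We replace the trees by the following principle, which turns out to be necessary as well as sufficient.
\begin{itemize}
\item[$(\star)_\k$] There is a function $f$ assigning to each $S \in \ctbl{\k}$ a countable family $f(S) \sub \ctbl{\k}$, such that for all $S$ and $T$, some member of $f(S) \cap f(T)$ contains $S \cap T$.
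\end{itemize}
Recall that a Boolean algebra $B$ has the \emph{weak Freese-Nation property} if there is a map $F: B \to \ctbl{B}$ such that whenever $x \leq y$, some $z \in F(x) \cap F(y)$ satisfies $x \leq z \leq y$. For $X \sub \k$ in $V$, let $G_X = G \cap \Fn(X,2)$.

\begin{maintheorem}
Suppose $V \models \ch$, $\k \geq \aleph_2$, and $G$ is $\Fn(\k,2)$-generic over $V$. The following are equivalent.
\begin{enumerate}
\item $(\star)_\k$ holds in $V$.
\item $\pwmf$ has the weak Freese-Nation property in $V[G]$.
\item For every $X \sub \k$ in $V$ with $|X| \leq \aleph_1$, each automorphism of $\pwmf$ in $V[G_X]$ has $2^\cont$ extensions to an automorphism of $\pwmf$ in $V[G]$, where $2^\cont$ is computed in $V[G]$.
\item Each automorphism of $\pwmf$ in $V[G_{\w_1}]$ has at least one such extension.
\end{enumerate}
These statements hold if $\k < \aleph_\w$, and they hold if $V$ has a sage Davies tree of length at least $\k$.
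\end{maintheorem}

Taking $X = \emptyset$ in $(3)$ gives all three parts of the main theorem of \cite{BD}. For singular $\k$ it gives more: every ground model automorphism extends, and the number of extensions is as large as possible. This number is at least the $2^\k$ asked for in \cite[Question 3.2]{BD}, and it is larger when \gch\ holds in $V$ and $\mathrm{cf}(\k) = \w$.

Note that $V[G_{\w_1}]$ is itself a model of \ch\ over which $V[G]$ is a $\k$-Cohen extension, and that $(2)$ does not mention the ground model. So a $\k$-Cohen model has the weak Freese-Nation property exactly when the automorphisms of all of its \ch\ ground models extend to it. The next two results show that neither $(\star)_\k$ nor \ch\ can be omitted.

\begin{theorem}\label{thm:independence}
If a supercompact cardinal is consistent, then there is a model of \gch\ with both of the following properties.
\begin{enumerate}
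\item It contains an automorphism of $\pwmf$ that does not extend to an automorphism in any $\Fn(\k,2)$-generic extension with $\k \geq \aleph_\w$.
\item Its $\Fn(\aleph_\w,2)$-generic extensions contain only $\cont$ automorphisms of $\pwmf$.
\end{enumerate}
\end{theorem}

Thus part $(2)$ of the main theorem of \cite{BD} cannot be proved without an additional hypothesis. This settles the corresponding part of \cite[Question 3.2]{BD} and the second half of \cite[Question 3.3]{BD}. Some large cardinal assumption is unavoidable, since the absence of long sage Davies trees already requires one (see the end of \cite{BD}).

\begin{theorem}\label{thm:ch}
Every $\aleph_2$-Cohen model contains an automorphism of $\pwmf$ that does not extend to an automorphism after any further Cohen reals are added, even a single one.
\end{theorem}

The extension problem was first solved, for $\k = \aleph_2$, by the argument of Shelah and Stepr\={a}ns \cite{SS}. They enlarge a partial automorphism one element at a time, using a Cohen real to fill a countably generated cut, and Brian and Dow organize the same recursion along a sage Davies tree. The weak Freese-Nation property in Cohen models was established in \cite{FKS} for $\k<\aleph_\w$, and in \cite{FS} for all $\k$ under covering and weak square assumptions. The resemblance between these results and their own is pointed out by Brian and Dow. Fuchino, Geschke, Shelah, and Soukup \cite{FGSS} showed that the property can fail in the $\aleph_\w$-Cohen model. Their model, together with the Main Theorem, gives another route to Theorem~\ref{thm:independence}(1).

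Our proof does not rely on \cite{BD}, even for $\k < \aleph_\w$, for the following reason. Theorem 2.1(2) of \cite{BD} concerns cuts in a \emph{union} of subalgebras, but the proof of \cite[Theorem 3.1]{BD} needs countably generated cuts in the algebra \emph{generated} by that union. If this held at every stage, then $\pwmf$, and hence $\mathcal P(\w)$, would be tightly $\sigma$-filtered. Geschke \cite{Geschke} proved that no complete Boolean algebra of size greater than $\aleph_2$ is tightly $\sigma$-filtered. So that argument appears to have a gap when $\k \geq \aleph_3$, although its conclusions are confirmed here.

We work instead with names, in the ground model. A name for a subset of $\w$ amounts to a sequence of countable sets of conditions. We split it into a \emph{code}, which is a sequence of subsets of $\Fn(\w,2)$, and a \emph{chart}, which says where in $\k$ the $n$th term of the code is to be placed. Under \ch, an automorphism of $\pwmf$ lifts to the reduced power of $H_{\w_1}$, and this deals with all codes at once. It remains to move the charts, and the only structure to be respected there is which coordinates coincide. This is a condition on two charts at a time, so generated subalgebras never arise, and $(\star)_\k$ reduces each step to a countable problem.

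Section 2 develops $(\star)_\k$ and proves that $(1)$ and $(2)$ are equivalent. The extensions are built in Section 3. Section 4 completes the Main Theorem and proves Theorem~\ref{thm:ch}, and Section 5 proves Theorem~\ref{thm:independence}.

\section{Countable sets before and after Cohen forcing}

Call a family $\cA \sub \ctbl{\k}$ \emph{tame} if for every countable $S \sub \k$ there is a countable $\cA_0 \sub \cA$ such that each set $S \cap T$, for $T \in \cA$, is covered by finitely many members of $\cA_0$. Countable families are tame. So are families of the form $\ctbl{X}$, and so are countable unions of tame families.

A well ordering of $\cA$ is \emph{tame} if all its initial segments, including $\cA$, are tame. Any tame family of size at most $\aleph_1$ has a tame well ordering. We also use the following observation.
\begin{itemize}
\item[(C)] If $\cA_\alpha$ has a tame well ordering for each $\alpha < \mu$, and $\bigcup_{\xi<\alpha}\cA_\xi$ is tame for each $\alpha \leq \mu$, then $\bigcup_{\alpha<\mu}\cA_\alpha$ has a tame well ordering.
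\end{itemize}
To see this, order sets by the first $\cA_\alpha$ to which they belong, and break ties by the ordering of $\cA_\alpha$. A proper initial segment is then the union of some $\bigcup_{\xi<\alpha}\cA_\xi$ with an initial segment of $\cA_\alpha$.

Let $\theta = (2^\k)^+$. Given $P \in H_\theta$, say that $M$ is \emph{$P$-suitable} if $\w_1 \cup \{\k,P\} \sub M \prec H_\theta$. The next lemma is modelled on the characterizations of the weak Freese-Nation property in \cite{FKS}.

\begin{lemma}\label{lem:tame}
For an infinite cardinal $\k$, the following are equivalent.
\begin{itemize}
\item[(a)] $(\star)_\k$.
\item[(b)] For some $P \in H_\theta$, the family $M \cap \ctbl{\k}$ is tame for all $P$-suitable $M$.
\item[(c)] $\ctbl{\k}$ has a tame well ordering.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $f$ witnesses (a), and let $M$ be $f$-suitable. Then $f(T) \sub M$ for every $T \in M \cap \ctbl{\k}$. So for a given $S$, we may take $\cA_0 = f(S) \cap M$. This proves (b).

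Assume (b). We show by induction on $|M|$ that $M \cap \ctbl{\k}$ has a tame well ordering for every $P$-suitable $M$. This is clear if $|M| = \aleph_1$. Otherwise $M$ is the union of a continuous chain of smaller $P$-suitable models, and (C) applies. The case $M = H_\theta$ is (c).

Assume (c), and let $\seq{S_\alpha}{\alpha<\mu}$ list $\ctbl{\k}$ in a tame order. For each $\alpha$, choose a countable $K(\alpha) \sub \alpha$ such that every $S_\alpha \cap S_\beta$ with $\beta<\alpha$ is covered by finitely many $S_\gamma$ with $\gamma \in K(\alpha)$. Recursively define the countable sets
$$\textstyle C(\alpha) = \{\alpha\} \cup \bigcup_{\gamma \in K(\alpha)} C(\gamma).$$
We check, by induction on $\max\{\alpha,\beta\}$, that $S_\alpha \cap S_\beta$ is covered by finitely many $S_\gamma$ with $\gamma \in C(\alpha) \cap C(\beta)$. This is trivial if $\alpha = \beta$. If $\beta < \alpha$, then $S_\alpha \cap S_\beta$ is covered by finitely many sets $S_\gamma \cap S_\beta$ with $\gamma \in K(\alpha)$. The inductive hypothesis applies to each of these, and $C(\gamma) \sub C(\alpha)$. Hence (a) is witnessed by letting $f(S_\alpha)$ consist of all finite unions of sets $S_\gamma$ with $\gamma \in C(\alpha)$.
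\end{proof}

Sage Davies trees were introduced in \cite{Soukups}, and we need only part of their definition. Such a tree of length $\mu$ is a sequence $\seq{M_\alpha}{\alpha<\mu}$ of countably closed elementary submodels of some large $H_\chi$, each of size $\aleph_1$, such that $\ctbl{\mu} \sub \bigcup_{\alpha<\mu}M_\alpha$ and, for $\alpha<\mu$, the set $\bigcup_{\xi<\alpha}M_\xi$ is a union of countably many countably closed elementary submodels.

\begin{lemma}\label{lem:holds}
The principle $(\star)_\k$ implies $(\star)_\lambda$ for infinite $\lambda<\k$, and it is preserved by ccc forcing. It holds if $\k<\aleph_\w$, and it holds if there is a sage Davies tree of length $\mu \geq \k$.
\end{lemma}
\begin{proof}
If $f$ witnesses $(\star)_\k$, then $S \mapsto \set{U \cap \lambda}{U \in f(S)}$ witnesses $(\star)_\lambda$. In a ccc extension, cover each countable $S \sub \k$ by a countable ground model set $\bar S \sub \k$, and use $S \mapsto f(\bar S)$.

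If $X$ is countable, then every well ordering of $\mathcal P(X)$ beginning with $X$ is tame. To pass from $\w_n$ to $\w_{n+1}$, apply (C) to the families $\ctbl{\alpha}$ for $\alpha<\w_{n+1}$. This is possible because each $\bigcup_{\xi<\alpha}\ctbl{\xi}$ is a union of countably many families of the form $\ctbl{X}$.

Finally, $N \cap \ctbl{\mu} = \ctbl{N \cap \mu}$ for every countably closed elementary submodel $N$. So, given a sage Davies tree, (C) applies to the families $M_\alpha \cap \ctbl{\mu}$ and yields $(\star)_\mu$.
\end{proof}

From now on $\k \geq \aleph_2$, the filter $G$ is $\Fn(\k,2)$-generic over $V$, and $g = \bigcup G$. Subsets of $\k$, the family $\ctbl{\k}$, and suitable models are always taken in $V$. Let $B_X$ be the algebra $\pwmf$ of $V[G_X]$, regarded as a subalgebra of $B_\k$. Each element of $B_X$ lies in $B_S$ for some countable $S \sub X$. If $V \models \ch$ and $|X| \leq \aleph_1$, then $|B_X| = \aleph_1$. We need the following standard fact.

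\begin{lemma}\label{lem:cuts}
Let $X,Y \sub \k$ and $z \in B_Y$. Then $\set{x \in B_X}{x \leq z}$ has a countable cofinal subset contained in $B_{X \cap Y}$, and $\set{x \in B_X}{z \leq x}$ has a countable coinitial subset contained in $B_{X \cap Y}$.
\end{lemma}
\begin{proof}
Choose a countable $S \sub Y \setminus X$ and an $\Fn(S,2)$-name $\dot z \in V[G_{X \cap Y}]$ for a representative of $z$. For $p \in G_S$, the set $z_p = \set{n}{p \Vdash n \in \dot z}$ belongs to $V[G_{X \cap Y}]$, and $[z_p] \leq z$. Suppose $E \in V[G_X]$ and $[E] \leq z$. As $G_S$ is generic over $V[G_X]$, there are $m \in \w$ and $p \in G_S$ such that $p$ forces $E \setminus m \sub \dot z$. Then $[E] \leq [z_p]$. The second assertion follows by taking complements.
\end{proof}

For an injection $e: \w \to \k$ in $V$, put $y_e = [\set{n}{g(e(n))=1}]$. By genericity, for $E \sub \w$ in $V$ and $T \sub \k$,
\begin{equation}\label{eq:support}
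y_e \wedge [E] \in B_T \quad \Leftrightarrow \quad e[E] \sub^* T.
\end{equation}
For a suitable $M$, let $A_M = \bigcup \set{B_T}{T \in M \cap \ctbl{\k}}$. This is a subalgebra of $B_\k$ containing $B_{\w_1}$. The next lemma is our means of deriving $(\star)_\k$ from a statement about $V[G]$.

\begin{lemma}\label{lem:models}
Suppose $V \models \ch$.
\begin{enumerate}
\item For every $F: B_\k \to \ctbl{B_\k}$ in $V[G]$ there is a $P$ such that, for all $P$-suitable $M$ and all $x \in A_M$, we have $F(x) \sub A_M$.
\item Let $M$ be suitable and $\cA = M \cap \ctbl{\k}$. Suppose that for each countably infinite $S \sub M \cap (\k \setminus \w_1)$ there is in $V[G]$ a countable $\cA_0 \sub \cA$ such that every $S \cap T$, for $T \in \cA$, is almost contained in a member of $\cA_0$. Then $\cA$ is tame in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For countable $T$, the set $\bigcup F[B_T]$ has size at most $\aleph_1$. By the ccc, there is a function $P \in V$ assigning to each $T$ a family $P(T) \sub \ctbl{\k}$ of size at most $\aleph_1$ with $\bigcup F[B_T] \sub \bigcup_{U \in P(T)}B_U$. If $M$ is $P$-suitable and $T \in M$, then $P(T) \sub M$. This proves $(1)$.

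For $(2)$, every member of $\cA$ is a subset of $M$, and every countable ordinal belongs to $\cA$. So tameness need only be checked for the sets $S$ in the statement. Given such an $S$, cover $\cA_0$ by a countable subfamily of $\cA$ lying in $V$, and add the singletons from $S$.
\end{proof}

\begin{theorem}\label{thm:wfn}
Suppose $V \models \ch$. Then $(\star)_\k$ holds in $V$ if and only if $B_\k$ has the weak Freese-Nation property in $V[G]$.
\end{theorem}
\begin{proof}
Let $f$ witness $(\star)_\k$. In $V[G]$, fix for each $U \in \ctbl{\k}$ a well ordering $\preceq_U$ of $B_U$ in type $\w_1$. For $x \in B_\k$ choose a countable $S_x$ with $x \in B_{S_x}$. By Lemma~\ref{lem:cuts} there is a countable $D(x,U) \sub B_U$ containing a cofinal set of the elements of $B_U$ below $x$ and a coinitial set of those above $x$. Define
$$\textstyle F(x) = \bigcup_{U \in f(S_x)} \set{z \in B_U}{z \preceq_U w \text{ for some } w \in D(x,U)}.$$
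Suppose $x \leq y$, and pick $U \in f(S_x) \cap f(S_y)$ containing $S_x \cap S_y$. By Lemma~\ref{lem:cuts}, some member of $B_U$ lies between $x$ and $y$. Hence $x \leq x' \leq y' \leq y$ for some $x' \in D(x,U)$ and $y' \in D(y,U)$. The $\preceq_U$-smaller of $x'$ and $y'$ belongs to $F(x) \cap F(y)$.

Conversely, let $F$ witness the weak Freese-Nation property. Take $P$ from Lemma~\ref{lem:models}(1), let $M$ be $P$-suitable, and let $\cA$ and $S$ be as in Lemma~\ref{lem:models}(2). Fix a bijection $e: \w \to S$ in $V$. For each of the countably many $x \in F(y_e) \cap A_M$, choose $T_x \in \cA$ with $x \in B_{T_x}$. Now let $T \in \cA$ and $a = [e^{-1}[T]]$. Since $a \wedge y_e \in A_M$, there is an $x \in F(y_e) \cap A_M$ with $a \wedge y_e \leq x \leq y_e$. Then $a \wedge y_e = a \wedge x \in B_{T_x}$, so $S \cap T \sub^* T_x$ by \eqref{eq:support}. Thus $\cA$ is tame, and Lemma~\ref{lem:tame} gives $(\star)_\k$.
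\end{proof}

\section{Building the extensions}

In this section we work in $V$, assume \ch, and fix an automorphism $\phi$ of $\pwmf$. ``Almost all'' means all but finitely many.

Let $H = (H_{\w_1},\in)$, and let $H^*$ be the set of $\w$-sequences in $H$ modulo eventual equality. We do not distinguish in notation between a sequence and its class. For a formula $\chi$ and a tuple $\bar a$ from $H^*$, let
$$\bv{\chi(\bar a)} = [\set{n}{H \models \chi(\bar a_n)}] \in \pwmf.$$
The following is a relative of the theorem of Brian, Dow, and Hart \cite{BDH} that, under \ch, autohomeomorphisms of $\w^*$ lift to $(\w \times [0,1])^*$. Its proof is the familiar saturation argument for reduced products \cite{JO}.

\begin{lemma}\label{lem:lift}
There is a bijection $\psi: H^* \to H^*$ such that $\bv{\chi(\psi(\bar a))} = \phi(\bv{\chi(\bar a)})$ for every formula $\chi$ and every tuple $\bar a$.
\end{lemma}
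\begin{proof}
The empty map satisfies the required identity, since sentences have value $0$ or $1$. As $|H^*| = \aleph_1$, it suffices, by a back-and-forth recursion and symmetry, to extend a countable partial map $\psi$ satisfying the identity to a given $b \in H^*$.

List the formulas in one free variable with parameters in $\dom \psi$ as $\chi_k(x,\bar a^k)$ for $k \in \w$. Let $\bar c^{\,k}$ represent $\psi(\bar a^k)$, and let $E_k \sub \w$ represent $\phi(\bv{\chi_k(b,\bar a^k)})$. Say that $m$ is \emph{realized at $n$} if some $x \in H$ satisfies
$$H \models \chi_k(x,\bar c^{\,k}_n) \ \Leftrightarrow\ n \in E_k \qquad \text{for all } k<m.$$
Fix $m$. If $\tau(x,\bar a)$ is any conjunction of the first $m$ formulas or their negations, then
$$\phi(\bv{\tau(b,\bar a)}) \leq \phi(\bv{\exists x\, \tau(x,\bar a)}) = \bv{\exists x\, \tau(x,\psi(\bar a))}.$$
The left side is represented by the corresponding Boolean combination of $E_0,\dots,E_{m-1}$. So $m$ is realized at almost all $n$. Let $b'_n$ be a witness for the largest $m \leq n$ realized at $n$. Then $\bv{\chi_k(b',\bar c^{\,k})} = [E_k]$ for every $k$, and we put $\psi(b) = b'$.
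\end{proof}

Fix such a $\psi$. It commutes with termwise definable operations, and it fixes each constant sequence whose value is definable in $H$.

A \emph{chart} is a sequence $e = \seq{e_n}{n \in \w}$ of injections from subsets of $\w$ into $\k$. Its \emph{support} is the countable set $\supp(e) = \bigcup_n \ran(e_n)$. A chart \emph{enumerates} $S$ if its terms are all equal and have range $S$. For $\xi<\k$, the \emph{point chart} $\hat \xi$ has every term equal to $\{(0,\xi)\}$. The overlap of two charts is recorded by
$$t(e,d) = \seq{e_n^{-1} \circ d_n}{n \in \w} \in H^*.$$
A \emph{matching} is a set $R$ of pairs of charts that contains $(\hat\xi,\hat\xi)$ for all $\xi<\k$ and satisfies
$$\psi(t(e,d)) = t(e',d') \qquad \text{whenever } (d,d'),(e,e') \in R.$$
The pairs $(\hat\xi,\hat\xi)$ alone form a matching, and the union of a chain of matchings is a matching. The inverse of a matching is a matching with respect to $\phi^{-1}$ and $\psi^{-1}$. A matching is \emph{full} if every countable subset of $\k$ is enumerated both by a chart in $\dom R$ and by a chart in $\ran R$.

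Let $h_1,\dots,h_k$ be injections from subsets of $\w$ into $\k$, and let $\bar v$ be a tuple from $H$. Say that a formula $\chi$ \emph{holds of a copy of} $(h_1,\dots,h_k;\bar v)$ if $H \models \chi(j \circ h_1,\dots,j \circ h_k,\bar v)$ for some injection $j: \bigcup_i \ran(h_i) \to \w$.

\begin{lemma}\label{lem:transfer}
Let $\bar e$ and $\bar e'$ be finite tuples of charts whose corresponding entries are paired by a matching, let $\bar a$ be a tuple from $H^*$, and let $\bar a' = \psi(\bar a)$. If $\chi$ holds of a copy of $(\bar e_n;\bar a_n)$ for almost all $n$, then it holds of a copy of $(\bar e'_n;\bar a'_n)$ for almost all $n$.
\end{lemma}
\begin{proof}
Partial injections $u_1,\dots,u_k$ of $\w$ have the form $j \circ h_1,\dots,j \circ h_k$, for some injection $j$, if and only if $u_i^{-1} \circ u_l = h_i^{-1} \circ h_l$ for all $i$ and $l$. So ``$\chi$ holds of a copy of $(\bar h;\bar v)$'' is a first-order statement in $H$ about $\bar v$ and the maps $h_i^{-1} \circ h_l$. Apply Lemma~\ref{lem:lift} to this statement.
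\end{proof}

A \emph{code} is a sequence $a$ of subsets of $\Fn(\w,2)$. By Lemma~\ref{lem:lift}, $\psi$ permutes the classes of codes. A chart $e$ and a code $a$ determine a name $\dot x(e,a)$ for the set
$$x(e,a) = \set{n}{s \sub g \circ e_n \text{ for some } s \in a_n} \in V[G].$$

\begin{lemma}\label{lem:induced}
If $R$ is a full matching, then the rule
$$\Phi_R([x(e,a)]) = [x(e',\psi(a))], \qquad (e,e') \in R,\ a \text{ a code},$$
defines in $V[G]$ an automorphism of $B_\k$ extending $\phi$.
\end{lemma}
\begin{proof}
If $\dot x$ is a nice name for a subset of $\w$ and $e$ enumerates its support, then $\dot x$ has value $x(e,a)$, where $a_n = \set{q \circ e_n}{(\check n,q) \in \dot x}$. Hence every member of $B_\k$ occurs on the left side of the rule, and also on the right.

Let $(d,d'),(e,e') \in R$, let $a$ and $b$ be codes, and suppose $x(d,a) \sub^* x(e,b)$. There is a $p \in G$ such that, for almost all $n$,
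\begin{equation}\label{eq:forces}
p \Vdash \big( n \in \dot x(d,a) \rightarrow n \in \dot x(e,b) \big).
\end{equation}
Explicitly, \eqref{eq:forces} says that whenever $q \supseteq p$ is a condition and $q \circ d_n$ extends a member of $a_n$, there is a condition $r \supseteq q$ such that $r \circ e_n$ extends a member of $b_n$. Nothing changes if we consider only conditions with domain inside $\dom(p) \cup \ran(d_n) \cup \ran(e_n)$, or if we rename the points of that set. Write $\dom(p) = \{\xi^1,\dots,\xi^k\}$. Then \eqref{eq:forces} says that a certain formula, depending only on the values $p(\xi^1),\dots,p(\xi^k)$, holds of a copy of $(d_n,e_n,\hat\xi^1_n,\dots,\hat\xi^k_n;a_n,b_n)$.

Each point chart is paired with itself by $R$. So by Lemma~\ref{lem:transfer}, the same condition $p$ satisfies \eqref{eq:forces} for $d',e',\psi(a),\psi(b)$ and almost all $n$. This and the symmetric argument give
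$$x(d,a) \sub^* x(e,b) \quad \Leftrightarrow \quad x(d',\psi(a)) \sub^* x(e',\psi(b)).$$
Thus $\Phi_R$ is a well defined order automorphism of $B_\k$, and so a Boolean automorphism.

Given $E \sub \w$ in $V$, let $a^E_n = \{\emptyset\}$ for $n \in E$ and $a^E_n = \emptyset$ otherwise. Then $x(e,a^E) = E$ for every chart $e$, and $\psi(a^E) = a^{E'}$ where $[E'] = \phi([E])$. Hence $\Phi_R$ extends $\phi$.
\end{proof}

It remains to construct full matchings. Let $\nu = \k^\w$, and let $\cE$ be a set of charts. A subset $\cE_0 \sub \cE$ \emph{controls} a set $S$ in $\cE$ if for each $e \in \cE$ there is a finite $\mathcal C \sub \cE_0$ with
$$\textstyle S \cap \ran(e_n) \sub \bigcup_{c \in \mathcal C}\ran(c_n) \qquad \text{for almost all } n.$$
Call $\cE$ \emph{good} if it has fewer than $\nu$ members other than point charts, and every countable $S \sub \k$ is controlled by a countable subset of $\cE$. Countable sets of charts are good, and the union of two good sets is good. A matching is \emph{good} if its domain and range are.

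\begin{lemma}\label{lem:room}
Let $\cE$ be good and let $S_0 \sub \k$ be countable. There is a chart $r$, with every $\dom(r_n) = \w$ and with $\supp(r) \cap S_0 = \emptyset$, such that for each $e \in \cE$ we have $\ran(r_n) \cap \ran(e_n) = \emptyset$ for almost all $n$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ consist of the unions of $S_0$ with finitely many supports of non-point charts in $\cE$. Then $|\mathcal B|<\nu$. The branches of the tree $\k^{<\w}$ give an almost disjoint family of $\nu$ countably infinite subsets of $\k$, and by \ch\ a member of $\mathcal B$ almost contains at most $\aleph_1$ of them. Since $\nu \geq \aleph_2$, some countable $S$ is not almost contained in any member of $\mathcal B$. Enumerate a countable subset of $\cE$ controlling $S$. After we remove from $S$ the set $S_0$ and the supports of the first $n$ of these charts, infinitely many points remain. Let $r_n$ map $\w$ injectively into those points.
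\end{proof}

\begin{lemma}\label{lem:step}
If $R$ is a good matching and $d$ is a chart, then there are charts $d'$ and $d''$ such that $R \cup \{(d,d')\}$ and $R \cup \{(d'',d)\}$ are matchings.
\end{lemma}
\begin{proof}
By symmetry it is enough to find $d'$. Let $\seq{D_n}{n \in \w}$ be a sequence of subsets of $\w$ representing $\psi(\seq{\dom(d_n)}{n \in \w})$. For $e \in \dom R$, let $u^e$ be a sequence of partial injections of $\w$ representing $\psi(t(e,d))$. We seek injections $d'_n: D_n \to \k$ such that, for each $(e,e') \in R$,
\begin{equation}\label{eq:goal}
(e'_n)^{-1} \circ d'_n = u^e_n \qquad \text{for almost all } n.
\end{equation}
This suffices: the requirement on $t(d',e')$ follows by taking inverses, and the one on $t(d',d')$ follows from the choice of the $D_n$.

For finite $Q \sub R$, a \emph{$Q$-solution at $n$} is an injection $w: D_n \to \k$ with $(e'_n)^{-1} \circ w = u^e_n$ for all $(e,e') \in Q$.

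\begin{claim}
For each finite $Q \sub R$, there is a $Q$-solution at almost all $n$.
\end{claim}
\noindent\emph{Proof of claim:}
Let $\chi(\bar h,D,\bar u)$ say that there is an injection $w: D \to \w$ with $h_i^{-1} \circ w = u_i$ for all $i$. For every $n$, this holds of a copy of the maps $e_n$, for $(e,e') \in Q$, with the parameters $\dom(d_n)$ and $t(e,d)_n$, as witnessed by a copy of $d_n$. By Lemma~\ref{lem:transfer}, for almost all $n$ it holds of a copy of the maps $e'_n$ with the parameters $D_n$ and $u^e_n$. Let $j$ and $w$ witness this. Extend $j^{-1}$ to an injection $\iota: \w \to \k$. Then $\iota \circ w$ is a $Q$-solution.
\hfill {\tiny $\square$}

\medskip

Choose a countable $R_0 \sub R$ such that $\dom R_0$ controls $\supp(d)$ in $\dom R$. Let $S_0$ be the union of the supports of the charts in $\ran R_0$. Next choose a countable $R_1$, with $R_0 \sub R_1 \sub R$, such that $\ran R_1$ controls $S_0$ in $\ran R$. Write $R_1$ as the union of finite sets $\emptyset = Q_0 \sub Q_1 \sub \cdots$. Let $m(n)$ be the largest $m \leq n$ for which there is a $Q_m$-solution at $n$, and let $w_n$ be such a solution. By the claim, $m(n) \to \infty$. Take $r$ from Lemma~\ref{lem:room}, applied to $\ran R$ and $S_0$. For $i \in D_n$ define
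$$d'_n(i) = \begin{cases} w_n(i) & \text{if } i \in \dom(u^c_n) \text{ for some } (c,c') \in Q_{m(n)} \cap R_0, \\ r_n(i) & \text{otherwise.} \end{cases}$$
Values of the first kind lie in $S_0$ and values of the second kind do not, so $d'_n$ is injective.

Fix $(e,e') \in R$. There is an $m$ such that, for almost all $n$,
\begin{align}
\dom(u^e_n) &\sub \textstyle \bigcup \set{\dom(u^c_n)}{(c,c') \in Q_m \cap R_0}, \label{eq:left} \\
S_0 \cap \ran(e'_n) &\sub \textstyle \bigcup \set{\ran(c'_n)}{(c,c') \in Q_m}. \label{eq:right}
\end{align}
Indeed, the choice of $R_0$ gives \eqref{eq:left} with $t(e,d)$ and $t(c,d)$ in place of $u^e$ and $u^c$, and $\psi$ preserves this inclusion. The choice of $R_1$ gives \eqref{eq:right}. Let $n$ be so large that both inclusions hold, that $m(n) \geq m$, that $\ran(r_n) \cap \ran(e'_n) = \emptyset$, and that there is a $(Q_m \cup \{(e,e')\})$-solution $v$ at $n$. Observe that if $(c,c') \in Q_m$ and $i \in \dom(u^c_n)$, then $v(i) = c'_n(u^c_n(i)) = w_n(i)$.

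Suppose $u^e_n(i) = l$. By \eqref{eq:left} and the observation, $d'_n(i) = w_n(i) = v(i) = e'_n(l)$. Conversely, suppose $d'_n(i) = e'_n(l)$. This value is not in $\ran(r_n)$, so it equals $w_n(i)$ and lies in $S_0$. By \eqref{eq:right}, $w_n(i) \in \ran(c'_n)$ for some $(c,c') \in Q_m$. Because $w_n$ is a $Q_m$-solution, $i \in \dom(u^c_n)$. Hence $v(i) = w_n(i) = e'_n(l)$, and so $u^e_n(i) = l$. This proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:extend}
If \ch\ and $(\star)_\k$ hold in $V$, then every automorphism $\phi$ of $\pwmf$ in $V$ has $2^\cont$ extensions to an automorphism of $B_\k$ in $V[G]$.
\end{theorem}
\begin{proof}
Let $f$ witness $(\star)_\k$. For a matching $R$ and a family $\cA \sub \ctbl{\k}$, call $(R,\cA)$ \emph{balanced} if
\begin{itemize}
\item[$\circ$] fewer than $\nu$ non-point charts occur in $R$, and their supports are in $\cA$;
\item[$\circ$] $f(T) \sub \cA$ for all $T \in \cA$;
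\item[$\circ$] each $T \in \cA$ is enumerated by a chart in $\dom R$ and by one in $\ran R$.
\end{itemize}

\begin{claim}
If $(R,\cA)$ is balanced, then $R$ is good. If moreover $R' \supseteq R$ is a matching with $R' \setminus R$ countable, and $S \in \ctbl{\k}$, then there is a balanced $(R'',\cA'')$ with $R' \sub R''$, $\cA \cup \{S\} \sub \cA''$, and $R'' \setminus R$ countable.
\end{claim}
\noindent\emph{Proof of claim:}
Let $W \sub \k$ be countable. For each $T \in \cA$, some member of $f(W) \cap \cA$ contains $W \cap T$. So $W$ is controlled in $\dom R$ by the charts $\hat\xi$ for $\xi \in W$, together with one chart enumerating each member of $f(W) \cap \cA$. The same applies to $\ran R$. Thus $R$ is good, and so is any matching obtained by adding countably many pairs to it.

For the second assertion, start with $R'$ and $\cA \cup \{S\}$, and repeat the following $\w$ times. Add to the family the supports of the new charts, and close it under $f$. Then apply Lemma~\ref{lem:step} countably many times, so that each new set is enumerated on both sides of the matching. Only countably many sets and pairs are added in all, and the result is balanced.
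\hfill {\tiny $\square$}

\medskip

List $\ctbl{\k}$ as $\seq{S_\alpha}{\alpha<\nu}$. We define balanced pairs $(R_s,\cA_s)$ for $s \in 2^{<\nu}$, increasing along branches. Begin with the pairs $(\hat\xi,\hat\xi)$ and the empty family, and take unions at limit levels. Each successor step will add only countably many pairs, so the unions at levels below $\nu$ are balanced.

Suppose $s$ has length $\alpha$. Apply Lemma~\ref{lem:room} to $\dom R_s \cup \ran R_s$, obtaining a chart $r$. Let $r'$ result from $r$ by exchanging the values $r_n(0)$ and $r_n(1)$ for each $n$. The overlap of $r$ or $r'$ with any chart occurring in $R_s$ is eventually empty, and $t(r,r) = t(r',r')$ is constantly the identity on $\w$. Therefore $R_s \cup \{(r,r)\}$ and $R_s \cup \{(r,r')\}$ are both matchings. Apply the claim to each of them, with $S = S_\alpha$, to obtain the pairs for the two immediate successors of $s$.

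For each $h: \nu \to 2$ in $V$, the matching $R_h = \bigcup_{\alpha<\nu}R_{h \restriction \alpha}$ is full, and so it induces an extension $\Phi_{R_h}$ of $\phi$. Suppose two branches split at $s$, and let $r$ be the chart chosen there. The constant code with value $\{\{(0,1)\}\}$ is fixed by $\psi$. So one of the two automorphisms fixes the class of $\set{n}{g(r_n(0))=1}$, and the other sends it to the class of $\set{n}{g(r_n(1))=1}$. Each ordinal lies in $\ran(r_n)$ for only finitely many $n$, because all point charts occur in $R_s$. By genericity, $g(r_n(0)) \neq g(r_n(1))$ for infinitely many $n$. Hence the two automorphisms differ.

We have found $(2^\nu)^V$ extensions of $\phi$. Counting nice names shows that $\cont = \nu$ and $2^\cont = (2^\nu)^V$ in $V[G]$.
\end{proof}

\section{Automorphisms that do not extend}

A subalgebra $A$ of $B$ is a \emph{$\sigma$-subalgebra} if $\set{a \in A}{a \leq b}$ has a countable cofinal subset for each $b \in B$. This relation is transitive, and it is preserved by countable increasing unions. It is also preserved by adjoining an element $x$ to $A$, because $(a_1 \wedge x) \vee (a_2 - x) \leq b$ if and only if $a_1 \leq b \vee -x$ and $a_2 \leq b \vee x$. Hence a subalgebra that is countably generated over a $\sigma$-subalgebra is again a $\sigma$-subalgebra.

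Our counterexamples come from the recursion of Shelah and Stepr\={a}ns \cite{SS}. The next lemma isolates a feature of the automorphism that results when every choice is made generically.

\begin{lemma}\label{lem:generic}
Suppose that in $V$, \ch\ holds and $\phi_0$ is an automorphism of a $\sigma$-subalgebra $A$ of $B_\emptyset$. Then $V[G_{\w_1}]$ contains an automorphism $\phi \supseteq \phi_0$ of $B_{\w_1}$ and subalgebras $D_\gamma \sub B_{\w_1}$ for $\gamma<\w_1$, each countably generated over $A$, such that
\begin{equation}\label{eq:generic}
\text{if } a,b \in B_\gamma \text{ and } \phi(a) \leq b, \text{ then } a \leq c \text{ and } \phi(c) \leq b \text{ for some } c \in D_\gamma.
\end{equation}
\end{lemma}
\begin{proof}
Work in $V[G_{\w_1}]$. We build a continuous chain of isomorphisms $\phi_\xi: D_\xi \to E_\xi$, for $\xi<\w_1$, between subalgebras countably generated over $A$, starting from $\phi_0$. By Lemma~\ref{lem:cuts} and the remarks above, these are $\sigma$-subalgebras of $B_{\w_1}$. A forward step adds a prescribed element to the domain, and a backward step adds one to the range. Since $|B_{\w_1}| = \aleph_1$, we can arrange that $\phi = \bigcup_\xi \phi_\xi$ is an automorphism of $B_{\w_1}$.

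Suppose $x$ is to be added to $D_\xi$. Choose subsets $\ell_0 \sub \ell_1 \sub \dots \sub u_1 \sub u_0$ of $\w$ such that the $[\ell_k]$ form a cofinal subset of $\set{\phi_\xi(c)}{c \in D_\xi,\ c \leq x}$ and the $[u_k]$ form a coinitial subset of $\set{\phi_\xi(c)}{c \in D_\xi,\ x \leq c}$. Take a countable $\beta \geq \xi$ such that $E_\xi \sub B_\beta$ and both sequences lie in $V[G_\beta]$. Order $2^{<\w} \times \w$ by letting $(s',k')$ extend $(s,k)$ if $s' \supseteq s$, $k' \geq k$, and the new values of $s'$ are $1$ on $\ell_k$ and $0$ outside $u_k$. This poset is countable, so $V[G_{\beta+\w}]$ contains a filter generic for it over $V[G_\beta]$. Let $y$ be the class of the resulting subset of $\w$. Then $[\ell_k] \leq y \leq [u_k]$ for all $k$. By density, for $w \in B_\beta$,
$$w \leq y \ \Leftrightarrow\ \exists k\ (w \leq [\ell_k]) \qquad \text{and} \qquad y \leq w \ \Leftrightarrow\ \exists k\ ([u_k] \leq w).$$
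In particular, by Sikorski's extension criterion, $\phi_\xi \cup \{(x,y)\}$ generates an isomorphism $\phi_{\xi+1}: D_{\xi+1} \to E_{\xi+1}$.

Let $v \in E_{\xi+1}$ and $w \in B_\xi$ with $v \leq w$. Write $v = (v_1 \wedge y) \vee (v_2 - y)$ with $v_1,v_2 \in E_\xi$. Then $v_2 - w \leq y \leq w \vee -v_1$. So for large $k$, the element $(v_1 \wedge [u_k]) \vee (v_2 - [\ell_k])$ of $E_\xi$ lies between $v$ and $w$. Taking complements handles the case $w \leq v$. Thus after a forward step, any comparable members of $E_{\xi+1}$ and $B_\xi$ have a member of $E_\xi$ between them. Backward steps are symmetric, and they have the same property with $D$ in place of $E$.

Now let $a,b$ be as in \eqref{eq:generic}, and let $\xi$ be least such that some $c \in D_\xi$ has $a \leq c$ and $\phi(c) \leq b$. There is such a $\xi$, as we may take $c = a$. If $\xi>\gamma$, then $\xi = \eta+1$ for some $\eta \geq \gamma$, and $a,b \in B_\eta$. If step $\eta$ was a forward step, we can replace $\phi(c)$ by a member of $E_\eta$ between $\phi(c)$ and $b$. Otherwise we can replace $c$ by a member of $D_\eta$ between $a$ and $c$. Both contradict the minimality of $\xi$.
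\end{proof}

\begin{theorem}\label{thm:converse}
Suppose $V \models \ch$, and let $\phi \in V[G_{\w_1}]$ be given by Lemma~\ref{lem:generic} with $A = \{0,1\}$. If $\phi$ extends to an automorphism of $B_\k$ in $V[G]$, then $(\star)_\k$ holds in $V$.
\end{theorem}
\begin{proof}
Let $\Phi$ be such an extension. Take $P$ from Lemma~\ref{lem:models}(1) for the map $x \mapsto \{\Phi(x),\Phi^{-1}(x)\}$, and let $M$ be $P$-suitable. By Lemma~\ref{lem:tame}, it suffices to show that $\cA = M \cap \ctbl{\k}$ is tame. For $z \in B_\k$, consider the ideal
$$J(z) = \set{a \in B_{\w_1}}{a \wedge z \in A_M}$$
of $B_{\w_1}$. Since $\Phi[A_M] = A_M$, we have $\phi[J(z)] = J(\Phi(z))$.

\begin{claim}
If $z \in B_Y$, then $J(z) \cap B_{Y \cap \w_1}$ is cofinal in $J(z)$.
\end{claim}
\noindent\emph{Proof of claim:}
Let $a \in J(z)$, and choose $T \in \cA$ with $a, a \wedge z \in B_T$. By Lemma~\ref{lem:cuts} there are $u,v \in B_{T \cap Y}$ with $a \wedge z \leq u \leq z$ and $a - z \leq v \leq -z$. Then $a \leq u \vee v \in B_Y$. By the same lemma there is a $b \in B_{Y \cap \w_1}$ with $a \leq b \leq u \vee v$. Now $b \wedge z = b \wedge u \in A_M$, so $b \in J(z)$.
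\hfill {\tiny $\square$}

\medskip

Let $S \sub M \cap (\k \setminus \w_1)$ be countably infinite, and let $e: \w \to S$ be a bijection in $V$. By the claim, $J(y_e) \cap B_\emptyset$ is cofinal in $J(y_e)$. So by \eqref{eq:support}, the elements $a_T = [e^{-1}[T]]$, for $T \in \cA$, form a cofinal subset of $J(y_e)$.

Let $z = \Phi(y_e)$. By the claim there is a $\gamma<\w_1$ such that $J(z) \cap B_\gamma$ is cofinal in $J(z)$. Given $T \in \cA$, choose $b \in J(z) \cap B_\gamma$ above $\phi(a_T)$. By \eqref{eq:generic} there is a $c \in D_\gamma$ with $a_T \leq c$ and $\phi(c) \leq b$, and the second inequality implies $c \in J(y_e)$. Thus the countable set $D_\gamma \cap J(y_e)$ is cofinal in $J(y_e)$.

It follows that there is a countable $\cA_0 \sub \cA$ such that $\set{a_U}{U \in \cA_0}$ is cofinal in $J(y_e)$. Since $a_T \leq a_U$ means $S \cap T \sub^* U$, Lemma~\ref{lem:models}(2) shows that $\cA$ is tame.
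\end{proof}

\begin{proof}[Proof of the Main Theorem]
Statements $(1)$ and $(2)$ are equivalent by Theorem~\ref{thm:wfn}. Assume $(1)$ and let $|X| \leq \aleph_1$. Then $V[G_X]$ satisfies \ch, and by Lemma~\ref{lem:holds} it satisfies $(\star)_\k$. Also $|\k \setminus X| = \k$. So Theorem~\ref{thm:extend}, applied over $V[G_X]$, gives $(3)$. Clearly $(3)$ implies $(4)$, and $(4)$ implies $(1)$ by Theorem~\ref{thm:converse}. The last sentence of the theorem follows from Lemma~\ref{lem:holds}.
\end{proof}

The remaining results depend on the fact that a single real can encode all of $B_S$ in another part of the algebra. From here on we use the same symbol for a subset of $\w$ and its class.

\begin{lemma}\label{lem:coding}
Let $S,Z \sub \k$ be disjoint and countably infinite. There is a nice name $\dot b$ supported in $S \cup Z$ with the following property. For each nice name $\dot x$ supported in $S$, there is a nice name $\dot x^+$ supported in $Z$ such that $\dot x$ is forced to be the least member of $B_{\k \setminus Z}$ above $\dot b \wedge \dot x^+$.
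\end{lemma}
\begin{proof}
The poset of finite sequences from $\Fn(S,2)$ is countable. So there is an $\Fn(Z,2)$-name for a sequence $\seq{c_n}{n \in \w}$ that is generic for it over $V[G_{\k \setminus Z}]$. Let $\dot b$ and $\dot x^+$ name the sets
$$b = \set{n}{c_n \in G_S} \qquad \text{and} \qquad x^+ = \set{n}{c_n \Vdash n \in \dot x}.$$
Clearly $b \cap x^+ \sub x$. Suppose $w \in V[G_{\k \setminus Z}]$ and $x \setminus w$ is infinite. For each $n \in x \setminus w$, some member of $G_S$ forces $n \in \dot x$. By genericity, $c_n$ is such a condition for infinitely many $n \in x \setminus w$. Hence $b \cap x^+ \not\sub^* w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Let $V \models \ch$ and let $G_{\w_2}$ be $\Fn(\w_2,2)$-generic. Put $\delta_\alpha = \w_1 \cdot \alpha$ and $A_0 = \{0,1\}$, and for $0<\alpha \leq \w_2$ put $A_\alpha = \bigcup_{\beta<\alpha}B_{\delta_{\beta+1}}$. For $\alpha<\w_2$, the model $V[G_{\delta_\alpha}]$ satisfies \ch, and there $A_\alpha$ is a $\sigma$-subalgebra of $B_{\delta_\alpha}$. Indeed, for $\alpha>0$ it is either $B_{\delta_\alpha}$ itself or a countable increasing union of algebras to which Lemma~\ref{lem:cuts} applies.

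Define automorphisms $\phi_\alpha \in V[G_{\delta_\alpha}]$ of $A_\alpha$ by taking unions at limits, and by applying Lemma~\ref{lem:generic} over $V[G_{\delta_\alpha}]$ to get $\phi_{\alpha+1}$ from $\phi_\alpha$. We perform this recursion on names in $V$, so that the unions belong to the stated models. Then $\phi = \phi_{\w_2}$ is an automorphism of $B_{\w_2}$ in $V[G_{\w_2}]$.

A further Cohen extension has the form $V[G]$, where $G \supseteq G_{\w_2}$ is $\Fn(\k,2)$-generic for some ordinal $\k \geq \w_2+\w$. (Lemmas~\ref{lem:cuts} and \ref{lem:coding} do not need $\k$ to be a cardinal.) Suppose $\Phi \in V[G]$ is an automorphism of $B_\k$ extending $\phi$. Let $Z = [\w_2,\w_2+\w)$, and choose $Y$ of size at most $\aleph_1$ with $\Phi[B_Z] \sub B_Y$. Choose $\alpha<\w_2$ such that $Y \cap \w_2 \sub \delta$, where $\delta = \delta_\alpha$. Apply Lemma~\ref{lem:coding} to $S = [\delta,\delta+\w)$ and $Z$. Take a countable $T$ with $\Phi(b) \in B_T$, and an infinite $\gamma<\w_1$ with $T \cap (\delta+\w_1) \sub \delta+\gamma$.

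Let $x \in B_S$. As $\Phi$ maps $B_{\delta+\w_1}$ onto itself, $\phi(x)$ is the least member of $B_{\delta+\w_1}$ above $\Phi(b) \wedge \Phi(x^+)$, which lies in $B_{Y \cup T}$. Lemma~\ref{lem:cuts} now gives $\phi(x) \in B_{\delta+\gamma}$. Apply \eqref{eq:generic} from stage $\alpha$ to the pair $x$, $\phi(x)$. The element $c$ that it provides must equal $x$. So $B_S$ is contained in the algebra $D_\gamma$ of that stage, which is countably generated over $A_\alpha$.

Choose in $V$ uncountably many injections $e: \w \to S$ with pairwise almost disjoint ranges. By genericity, the elements $y_e \in B_S$ are independent over $B_\delta$, and so over $A_\alpha$. Infinitely many of them lie in one algebra that is finitely generated over $A_\alpha$. An ultrafilter on $A_\alpha$ has only finitely many extensions to such an algebra, whereas independence gives infinitely many. This is a contradiction.
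\end{proof}

\section{Counting the automorphisms}

Write $(\mu,\k) \chang (\mu',\k')$ if every structure on $\mu$ in a countable language has a substructure $X$ with $|X| = \mu'$ and $|X \cap \k| \leq \k'$. By the use of Skolem functions, this is equivalent to the following: for all large regular $\chi$ and all $P \in H_\chi$, there is an $M \prec H_\chi$ with $P \in M$, $|M \cap \mu| = \mu'$, and $|M \cap \k| \leq \k'$.

\begin{theorem}\label{thm:count}
Suppose that in $V$, \ch\ holds, $\mu = 2^\k$, and $(\mu^+,\k) \chang (\aleph_2,\aleph_0)$. Then $\pwmf$ has at most $\mu$ automorphisms in $V[G]$.
\end{theorem}
\begin{proof}
In $V[G]$ there are at most $\cont^{\aleph_1} \leq 2^\k = \mu$ maps from $B_{\w_1}$ to $B_\k$. So if the theorem fails, then $\mu^+$ automorphisms agree on $B_{\w_1}$. Composing them with the inverse of one of them, we find a condition $p$ and names $\seq{\dot\Phi_i}{i<\mu^+}$ such that $p$ forces the $\dot\Phi_i$ to be distinct automorphisms fixing $B_{\w_1}$ pointwise.

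In $V$, take $M \prec H_\chi$ containing $\k$, $p$, and this sequence, such that $S = M \cap \k$ is countable and $|M \cap \mu^+| = \aleph_2$. The condition $p$, and all nice names in $M$ for subsets of $\w$, are supported in $S$. Choose a countably infinite $Z \sub \w_1 \setminus S$, and take $\dot b$ from Lemma~\ref{lem:coding}. For $i \in M \cap \mu^+$, let $\dot z_i$ be a nice name with $p \Vdash \dot z_i = \dot\Phi_i(\dot b)$.

Consider the permutations of $\k$ that fix $S \cup Z$ pointwise. They can move any nice name to one supported in a fixed countable set, so by \ch\ they have only $\aleph_1$ orbits on nice names. Hence there are distinct $i,j \in M \cap \mu^+$ and such a permutation $\sigma$ with $\sigma(\dot z_i) = \dot z_j$.

An automorphism $\Psi$ with $x \leq \Psi(x)$ for all $x$ is the identity, as one sees by taking complements. Apply this to $\Phi_j^{-1} \circ \Phi_i$. By the maximal principle and elementarity, there are nice names $\dot x,\dot y,\dot w \in M$ such that
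$$p \Vdash \dot\Phi_i(\dot x) = \dot y = \dot\Phi_j(\dot w) \text{ and } \dot x \not\leq \dot w.$$
It is forced that $\dot b \wedge \dot x^+ \leq \dot x$ and that $\dot x^+ \in B_{\w_1}$. Applying $\dot\Phi_i$, we get $p \Vdash \dot z_i \wedge \dot x^+ \leq \dot y$. Since $\sigma$ fixes $p$, $\dot x^+$, and $\dot y$, also $p \Vdash \dot z_j \wedge \dot x^+ \leq \dot y$. Applying $\dot\Phi_j^{-1}$, we get $p \Vdash \dot b \wedge \dot x^+ \leq \dot w$. But $\dot w$ is supported in $S$, so Lemma~\ref{lem:coding} gives $p \Vdash \dot x \leq \dot w$, a contradiction.
\end{proof}

The instance we need is a strengthening of $(\aleph_{\w+1},\aleph_\w) \chang (\aleph_1,\aleph_0)$, which was first proved consistent by Levinski, Magidor, and Shelah \cite{LMS}. The argument below adapts the method of Hayut \cite{Hayut}; see also \cite{EH}.

\begin{lemma}\label{lem:chang}
If a supercompact cardinal is consistent, then so is \gch\ together with $(\aleph_{\w+2},\aleph_\w) \chang (\aleph_2,\aleph_0)$.
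\end{lemma}
\begin{proof}
As is well known, we may assume that \gch\ holds and $\lambda$ is supercompact. Let $\k = \lambda^{+\w}$.

First we show that $(\k^{++},\k) \chang (\delta^{+\w+2},\delta^{+\w})$ for some infinite cardinal $\delta<\lambda$. Otherwise choose a counterexample $\mathfrak A_\delta$ for each such $\delta$, all in one countable language. Let $j: V \to N$ witness that $\lambda$ is $\k^{++}$-supercompact, and let
$$X = \set{j(h)(\lambda)}{h \text{ is a function from } \lambda \text{ to } \k^{++}}.$$
Since operations can be applied pointwise, $X$ is a substructure of the $\lambda$th term of $j(\langle \mathfrak A_\delta \rangle_\delta)$. It contains $j[\k^{++}]$, so $|X| = \k^{++}$ by \gch. Each member of $X \cap j(\k)$ comes from a function $h: \lambda \to \lambda^{+n}$ for some $n$, so $|X \cap j(\k)| \leq \k$. Because $N$ is closed under $\k^{++}$-sequences, it contains $X$ and computes these cardinalities, and $\lambda^{+\w}$ and $\lambda^{+\w+2}$, correctly. Thus the $\lambda$th term is not a counterexample in $N$, contrary to elementarity.

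Fix such a $\delta$, let $\rho = \delta^{+\w}$, and force with $\mathrm{Col}(\w,\rho)$. This preserves \gch\ and makes $\rho^{++}$ into $\aleph_2$. Given a name for a structure on $\k^{++}$, take in the ground model an $M \prec H_\chi$ containing $\rho$, $\lambda$, and the name, with $|M \cap \k^{++}| = \rho^{++}$ and $|M \cap \k| \leq \rho$. The values of the names in $M$ for ordinals below $\k^{++}$ form a substructure $X \supseteq M \cap \k^{++}$. Up to equivalence there are only $\k^{++}$ such names, and only $\lambda^{+n}$ names for ordinals below $\lambda^{+n}$, and $M$ contains enumerations witnessing this. So in the extension $|X| = \aleph_2$, and each $X \cap \lambda^{+n}$ is countable. Hence $(\k^{++},\k) \chang (\aleph_2,\aleph_0)$ holds there.

Over this model, force with $\mathbb Q = \mathrm{Col}(\w_2,\lambda)$. This preserves \gch, $\aleph_1$, $\aleph_2$, and the cardinals above $\lambda$, and it makes $\k$ into $\aleph_\w$. Given $q \in \mathbb Q$ and a name for a structure on $\k^{++}$, take $M \prec H_\chi$ containing $\mathbb Q$, $q$, and the name, with $|M \cap \k^{++}| = \aleph_2$ and $M \cap \k$ countable. Since $\mathbb Q$ has only $\lambda^+<\k$ subsets, $M$ contains only countably many dense subsets of $\mathbb Q$. Choose a descending sequence in $\mathbb Q \cap M$ that starts at $q$ and meets them all. A lower bound of this sequence forces that $M \cap \k^{++}$ is a substructure.
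\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Let $V$ be as in Lemma~\ref{lem:chang}. In an $\aleph_\w$-Cohen extension of $V$ we have $\cont = \aleph_{\w+1} = (2^{\aleph_\w})^V$. By Theorem~\ref{thm:count}, such an extension has at most $\cont$ automorphisms of $\pwmf$, and the permutations of $\w$ already induce that many. By Theorem~\ref{thm:extend}, $(\star)_{\aleph_\w}$ fails in $V$. So by Lemma~\ref{lem:holds}, $(\star)_\k$ fails in $V$ for all $\k \geq \aleph_\w$.

Let $W$ be an $\Fn(\w_1,2)$-generic extension of $V$. Then $W \models \gch$, and for $\k \geq \aleph_\w$ every $\k$-Cohen extension of $W$ is a $\k$-Cohen extension $V[G]$ of $V$ with $W = V[G_{\w_1}]$. So $W$ has property $(2)$. By Theorem~\ref{thm:converse}, the automorphism $\phi \in W$ given by Lemma~\ref{lem:generic} with $A = \{0,1\}$ witnesses property $(1)$.
\end{proof}

Two questions are left open. When $(\star)_\k$ fails, our non-extendable automorphism is found in $V[G_{\w_1}]$, and we have not shown that there must be one in $V$ itself.

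\begin{question}
Suppose $V \models \ch$, and every automorphism of $\pwmf$ in $V$ extends to the $\k$-Cohen model over $V$. Must $(\star)_\k$ hold?
\end{question}

The proof of Theorem~\ref{thm:count} needs $\aleph_2$ indices in a model that meets $\k$ in a countable set, which is more than the usual Chang conjecture for $\aleph_\w$ provides.

\begin{question}
Suppose $V$ satisfies \gch\ and $(\aleph_{\w+1},\aleph_\w) \chang (\aleph_1,\aleph_0)$. Can the $\aleph_\w$-Cohen model over $V$ have $2^\cont$ automorphisms of $\pwmf$?
\end{question}

\end{document}
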